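\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{prop}{Property}
\let\doendproof\endproof
\renewcommand\endproof{\qed\doendproof}

\title{A Short Proof that Kite-Planar 1-Planar Drawings Can Be Morphed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Angelini, Bekos, Montecchiani, and Pfister proved that any two topologically-equivalent kite-planar $1$-planar drawings are joined by a morph. We give a short proof by induction on the number of crossings. It rests on one observation: the diagonals of a kite cut it into triangles, and the contents of a moving triangle can follow it by affine maps. The proof does not need the original hypothesis on binding edges, and a small variation of it yields morphs with $O(n^2)$ linear steps.
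\end{abstract}

\section{Introduction}

A \emph{morph} deforms one straight-line drawing of a graph into another, keeping the edges straight and the topology of the drawing unchanged. For planar drawings, topological equivalence is the only requirement for a morph to exist. This was shown by Cairns~\cite{cairns} for triangulations and by Thomassen~\cite{thomassen} in general. Floater and Gotsman~\cite{fg} later obtained morphs by interpolating the weights in Tutte's barycentric method, and Alamdari et al.~\cite{alamdari} showed that $O(n)$ linear steps suffice for $n$ vertices.

The corresponding question for drawings with crossings was raised in~\cite{icalp}. Angelini, Bekos, Montecchiani, and Pfister~\cite{abmp} answered it for \emph{kite-planar $1$-planar} drawings. In these, no edge has two crossings, and each pair of crossing edges spans a quadrilateral, or \emph{kite}, with uncrossed sides. A kite may enclose further vertices and kites, but the \emph{binding edges}, which join its corners to the enclosed vertices, must be uncrossed.

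Their proof is the only one we know of, and most of it deals with the contents of the kites. It fixes a half-disk on each side of a kite, shows that the subgraph behind that side can be augmented to be bounded by a chain of cycles, and constructs a ``skinny'' convex drawing of this subgraph. The subgraph is morphed into that drawing, carried along rigidly in the half-disk, and morphed out again.

\smallskip\noindent\emph{Our contribution.} We move the contents affinely instead of rigidly. They then need no preparation, and the whole construction just described is replaced by the few lines of Lemma~\ref{le:lift}. Binding edges play no role.

\begin{theorem}\label{thm:main}
Any two topologically-equivalent kite-planar $1$-planar drawings are joined by a morph. This remains true if binding edges are allowed to be crossed.
\end{theorem}

From~\cite{abmp} we keep the division of a kite into four triangles, as well as the treatment of empty kites by a compatible triangulation followed by a convex morph. Letting the interior of a triangle follow its corners affinely is a known device in planar morphing~\cite{alamdari,bhl}; we apply it to triangles that have a crossing as a corner. All results that we quote in the proof concern planar drawings.

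\smallskip\noindent\emph{Paper structure.} Section~\ref{sec:prelim} fixes terminology and Section~\ref{sec:outline} states the two planar tools. Section~\ref{sec:complete} proves Theorem~\ref{thm:main} under the standing assumption of~\cite{abmp} that all sides of kites are edges. This completes the counterpart of their argument, and the remaining sections go beyond it. Section~\ref{sec:partial} removes the assumption, Section~\ref{sec:implications} bounds the complexity of the trajectories, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Drawings.} In a \emph{drawing} of a simple graph, the vertices are distinct points and the edges are segments that pass through no vertex. Two drawings of a graph are \emph{(topologically) equivalent} if an orientation-preserving homeomorphism of the plane takes each vertex and edge of one to its counterpart in the other. (Orientation matters, as a triangle cannot be morphed into its mirror image.) A planar drawing is \emph{strictly convex} if every face, including the outer one, is bounded by a strictly convex polygon. Its vertices not on the outer face are \emph{inner}.

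The \emph{kite} of two edges that cross at a point $x$ is their convex hull. It is a strictly convex quadrilateral with the two edges as diagonals. These cut it into four closed triangles, its \emph{pieces}, each having a side of the kite as \emph{base} and $x$ as \emph{apex}. A side that is not an edge of the graph is \emph{missing}, and a kite with a missing side is \emph{partial}.

\begin{definition}[\cite{abmp}]\label{def:kite}
A drawing is \emph{kite-planar $1$-planar} if
\textbf{(P.1)}~no edge is crossed more than once,
\textbf{(P.2)}~no side of a kite, missing or not, crosses an edge or passes through a vertex, and
\textbf{(P.3)}~no edge from a corner of a kite to a vertex in its interior is crossed.
\end{definition}

We never use P.3. A drawing is \emph{kite-complete} if it satisfies P.1 and P.2 and no side is missing.

\begin{prop}\label{pr:nest}
The following hold in a kite-complete drawing.
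(a)~An edge that meets the interior of a piece $\triangle$ lies in $\triangle$ and has an endpoint in its interior. If the edge is crossed, then its kite lies in $\triangle$ as well.
(b)~If the interiors of two distinct kites meet, then one kite lies in a piece of the other.
\end{prop}
\begin{proof}
(a)~By P.1 and P.2, the edge can meet the boundary of $\triangle$ only at the ends of the base, and it is not the base. This gives the first claim. An edge crossing it also meets the interior of $\triangle$, so $\triangle$ contains both edges and hence their convex hull.

(b)~Some side of one kite, say $K'$, meets the interior of the other kite $K$. As it is not a diagonal of $K$, it meets the interior of a piece of $K$. By~(a), a corner of $K'$ lies in that interior. Now apply~(a) to the diagonal of $K'$ at this corner.
\end{proof}

The \emph{skeleton} of a kite-complete drawing is what remains after deleting all vertices and edges that meet the interior of a kite. It is a planar drawing, and by Property~\ref{pr:nest}(b) every inclusion-maximal kite is one of its faces.

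\smallskip\noindent\textbf{Morphs.} A \emph{morph} is a continuous family $(\Gamma_t)_{t\in[0,1]}$ of equivalent drawings. In a continuous family of drawings no vertex ever hits another vertex or an edge, so the pairs of crossing edges do not change. If $\Gamma_0$ satisfies P.1, then turning the crossings into vertices gives an isotopy of planar drawings, and the family is automatically a morph. Thus we only have to check that each $\Gamma_t$ is a drawing.

\section{Outline of the Proof of Theorem~\ref{thm:main}}\label{sec:outline}

We first bring the skeleton to its target position, keeping the maximal kites convex and letting their contents follow. Each piece of a maximal kite is then in place, and what it contains is a smaller instance of the same problem.

The skeleton is moved with two classical tools. The first is the existence of compatible triangulations, which is also used in~\cite{abmp}. The size bound is needed only in Section~\ref{sec:implications}.

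\begin{theorem}[Aronov et al.~\cite{ass}; Babikov et al.~\cite{bsw} for faces with holes]\label{th:compatible}
Consider two equivalent planar drawings of an $n$-vertex graph whose outer face is bounded by a $3$-cycle. By adding $O(n^2)$ vertices and edges inside the bounded faces, they can be extended to equivalent planar drawings in which every face is a triangle.
\end{theorem}

The second is Tutte's theorem with arbitrary positive weights. It is often stated for triconnected graphs; see~\cite[Sections~2 and~4]{kleist} for the version below, which covers all plane graphs having a strictly convex drawing.

\begin{theorem}[Tutte~\cite{tutte}, Floater~\cite{floater}]\label{th:tutte}
Let $S$ be a strictly convex planar drawing. Choose a weight $\lambda_{vw}>0$ for each inner vertex $v$ and each neighbor $w$ of $v$, and place the outer cycle as a strictly convex polygon oriented as in $S$. Then the linear system
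\begin{equation}\label{eq:tutte}
\sum_{w\in N(v)}\lambda_{vw}\,(p_w-p_v)=0\qquad\text{for every inner vertex $v$}
\end{equation}
for the positions $p_v$ of the inner vertices has an invertible matrix, and its solution is a strictly convex drawing equivalent to $S$.
\end{theorem}

The drawing $S$ itself satisfies~\eqref{eq:tutte} for some positive weights, since each inner vertex lies in the interior of the convex hull of its neighbors. We call these \emph{weights for $S$}.

\section{Kite-Complete Drawings}\label{sec:complete}

\begin{lemma}\label{le:lift}
Let $\Gamma$ be a kite-complete drawing. Every morph of its skeleton that keeps the maximal kites strictly convex extends to a morph of $\Gamma$.
\end{lemma}
\begin{proof}
At time $t$, draw the two diagonals of each maximal kite. They cut this face of the skeleton into four non-degenerate triangles, which vary continuously with $t$. For each piece $\triangle$ of the kite in $\Gamma$, let $\triangle_t$ be the corresponding triangle, and place the contents of $\triangle$ by the affine map that takes the corners of $\triangle$ to those of $\triangle_t$.

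By Property~\ref{pr:nest}(a), this places all remaining vertices and edges. An affine bijection takes a drawing to a drawing. Moreover, apart from the ends of the base, the vertices and edges placed in $\triangle_t$ lie in its interior, where there is nothing else. Hence we have a drawing at every time.
\end{proof}

A \emph{frame} of a drawing is a $3$-cycle whose closed triangle contains the whole drawing.

\begin{lemma}\label{le:frame}
Let $\Gamma_a$ and $\Gamma_b$ be equivalent kite-complete drawings with a common frame, drawn identically in both. Then there is a morph from $\Gamma_a$ to $\Gamma_b$ in which the frame does not move.
\end{lemma}
\begin{proof}
We use induction on the number of crossings. The homeomorphism from $\Gamma_a$ to $\Gamma_b$ maps kites to kites, so the two skeletons are equivalent. Triangulate them by Theorem~\ref{th:compatible} and discard whatever was added inside the maximal kites. The resulting drawings $S_a$ and $S_b$ are equivalent, and they are strictly convex because each face is a triangle or a kite.

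Let $\lambda^a$ and $\lambda^b$ be weights for $S_a$ and $S_b$. Following Floater and Gotsman~\cite{fg}, solve~\eqref{eq:tutte} with the frame fixed and with weights $(1-t)\lambda^a+t\lambda^b$. By Theorem~\ref{th:tutte}, this is a morph from $S_a$ to $S_b$ through strictly convex drawings. Restrict it to the skeleton and extend it by Lemma~\ref{le:lift}. We obtain a morph from $\Gamma_a$ to a drawing $\Gamma'$ that has the same skeleton as $\Gamma_b$. If there are no crossings, then $\Gamma'=\Gamma_b$.

Otherwise, $\Gamma'$ and $\Gamma_b$ differ only inside the pieces of the maximal kites. Let $\triangle$ be such a piece, with base $(u,v)$ and apex $x$. From each of $\Gamma'$ and $\Gamma_b$ take the vertices and edges lying in $\triangle$, and add $x$ as a vertex adjacent to $u$ and $v$. The two drawings so obtained are equivalent, since the homeomorphism from $\Gamma'$ to $\Gamma_b$ maps $\triangle$ onto itself. They are kite-complete by Property~\ref{pr:nest}(a), they have the common frame $uvx$, and they have fewer crossings than $\Gamma_b$. By induction they are joined by a morph that fixes $u$, $v$, and $x$. This morph stays in $\triangle$, so it does not interfere with the rest of the drawing. Performing it for each piece takes $\Gamma'$ to $\Gamma_b$.
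\end{proof}

Any two equivalent drawings remain equivalent when the same sufficiently large triangle is drawn around both. Hence Lemma~\ref{le:frame} proves Theorem~\ref{thm:main} for all drawings without partial kites.

\section{Partial Kites}\label{sec:partial}

The \emph{completion} of a drawing that satisfies P.1 and P.2 is obtained by adding all missing sides as edges. No two of them cross. Otherwise, the boundaries of two pieces based on them would cross at that point and, by P.1 and P.2, meet nowhere else, which is impossible for two triangles. Thus the completion is kite-complete.

In~\cite{abmp} the missing sides are assumed to be present from the start. However, equivalent drawings may have inequivalent completions. For example, take two crossing edges and an isolated vertex that lies inside their kite in one drawing and outside it in the other. To cover such pairs too, we push the contents of a piece out through its base.

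\begin{lemma}\label{le:empty}
Let $\triangle$ be a piece with base $(u,v)$ in a kite-complete drawing $\Gamma$, and suppose that no kite contained in $\triangle$ has $(u,v)$ as a side. Then there is a morph of $\Gamma-(u,v)$ after which the interior of $\triangle$ is empty and $(u,v)$ can be reinserted uncrossed.
\end{lemma}
\begin{proof}
Let $x$ be the apex of $\triangle$ and $m$ the midpoint of $(u,v)$. Choose a point $z$ on the ray from $x$ through $m$, just beyond $m$, so that the triangle $uvz$ meets $\Gamma$ only in $(u,v)$. The diagonals of the quadrilateral $Q=uxvz$ cross at $m$. Let $H$ consist of the vertices and edges of $\Gamma-(u,v)$ lying in $\triangle$, the $4$-cycle bounding $Q$, and the isolated vertex $m$. By Property~\ref{pr:nest}(a) and the hypothesis, $H$ is kite-complete and none of its kites contains $m$. Triangulate those bounded faces of its skeleton that are not kites. This gives a strictly convex drawing $S$.

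The inner vertices of $S$ induce a connected graph that contains a neighbor of $z$. Indeed, because of the vertex $m$, no bounded face contains two opposite corners of $Q$. So the inner vertices of each bounded face form a non-empty path, two bounded faces that share an edge share an inner vertex, and each bounded face at $z$ contains an inner neighbor of $z$.

Fix weights for $S$. Slide the vertex $x$ of $S$ towards $m$, keeping $u$, $v$, and $z$ still, and let the inner vertices follow by~\eqref{eq:tutte}. (The crossing of $\Gamma$ stays where it is.) Until $x$ reaches $m$, the outer cycle is strictly convex and lies in $Q$. Hence Theorem~\ref{th:tutte} and Lemma~\ref{le:lift} give a morph of $H$ within $Q$. It induces a morph of $\Gamma-(u,v)$, the rest of which avoids the interior of $Q$.

Let the \emph{height} of a point be its signed distance from the line through $u$ and $v$, positive for $z$. We claim that in the solution of~\eqref{eq:tutte} for $x=m$, all inner vertices have positive height. If not, the smallest height $\mu\le 0$ of an inner vertex is the smallest height of any vertex. By~\eqref{eq:tutte}, all neighbors of an inner vertex of height $\mu$ then have height $\mu$. By connectivity so does $z$, a contradiction.

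By continuity, we can stop shortly before $x$ reaches $m$, with all inner vertices of $S$ in the interior of the triangle $uvz$. Each corner of a maximal kite of $H$ is $u$, $v$, or an inner vertex of $S$, so the vertices inside these kites lie in that interior too. Thus all vertices from the interior of $\triangle$ have passed to the interior of $uvz$. Their only other neighbors are $u$ and $v$, so no edge crosses $(u,v)$.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $\Gamma_a$ and $\Gamma_b$ be equivalent drawings of a graph $G$ that satisfy P.1 and P.2. Direct each missing side $(u,v)$ so that, in $\Gamma_a$, some kite with this side lies to its left. By Property~\ref{pr:nest}(b), applied to the completion, all such kites are nested. \emph{Select} the piece with base $(u,v)$ of the innermost one. It satisfies the hypothesis of Lemma~\ref{le:empty}.

The selection depends only on the equivalence class of the drawing of $G$. Namely, whether a kite lies to the left of $(u,v)$ is determined by the cyclic order around its crossing. Of two such kites, with crossings $x$ and $x'$, the inner one is the one whose other two corners are enclosed by the closed curve $uxvx'$.

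In the completion of $\Gamma_a$, apply Lemma~\ref{le:empty} to the selected pieces one after the other, reinserting the base each time. An emptied piece stays empty, since its whole boundary is present in the later steps. Restricted to $G$, this is a morph from $\Gamma_a$ to a drawing $\Gamma_a'$ in which all selected pieces are empty. Obtain $\Gamma_b'$ from $\Gamma_b$ in the same way.

The drawings $\Gamma_a'$ and $\Gamma_b'$ are equivalent, and in both of them each missing side $(u,v)$ cuts an empty triangle $uvx$ off the same cell at the same crossing $x$. So their completions are equivalent, and Section~\ref{sec:complete} provides a morph between them. Restricting it to $G$ gives the middle part of a morph $\Gamma_a\to\Gamma_a'\to\Gamma_b'\to\Gamma_b$.
\end{proof}

\section{Implications of the Proof}\label{sec:implications}

The first open problem in~\cite{abmp} asks for trajectories of bounded complexity. These can be obtained with two changes to our construction. A \emph{linear step} is a morph in which each vertex moves with constant velocity.

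\begin{corollary}\label{co:linear}
For a graph with $n$ vertices, the morph in Theorem~\ref{thm:main} can be chosen to consist of $O(n^2)$ linear steps.
\end{corollary}
\begin{proof}
First, in Lemma~\ref{le:lift}, a morph of the skeleton with $k$ linear steps has an extension with $k+2$ linear steps. For a piece with base $(u,v)$ and apex $x$, let $u'$ and $v'$ be the other corners of its kite, and put
\[
p=(1-\varepsilon)\,\frac{u+v}{2}+\varepsilon\,\frac{u'+v'}{2}.
\]
By compactness of the time interval, a small fixed $\varepsilon>0$ keeps $p$ in the interior of the piece at all times. In all pieces of maximal kites at once, shrink the triangle $uvx$ to $uvp$ in one step, follow $uvp$ during the $k$ steps, and expand it back to $uvx$ in a last step. The contents follow affinely. They move linearly in each step because the three corners do.

Second, in Lemma~\ref{le:frame}, the graph of $S_a$ is a triangle or is triconnected, since it has a strictly convex drawing with a triangular outer face. Erickson and Lin~\cite[Lemma~3.1 and Theorem~3.2]{el} show that replacing $\lambda^a$ by $\lambda^b$ one edge at a time gives a morph with one linear step per edge. Each step joins two solutions of~\eqref{eq:tutte} and moves all vertices along parallel lines. Signed areas of triangles are affine functions of time in such a step, so strict convexity is preserved. By Theorem~\ref{th:compatible}, a skeleton with $n_i$ vertices therefore costs $O(n_i^2)$ steps.

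There is one recursive call per piece, and there are $O(n)$ pieces because P.1 allows only $O(n)$ edges. Each vertex of the graph is an inner vertex of exactly one skeleton. Hence $\sum_i n_i=O(n)$, and the recursion takes $O(n^2)$ steps. Finally, the slide in Lemma~\ref{le:empty} is a single linear step of $S$, as the solution of~\eqref{eq:tutte} is affine in the position of $x$. So each of the $O(n)$ missing sides adds three steps at either end of the morph.
\end{proof}

\section{Open Problems}\label{sec:open}

Our proof depends on P.2, which is what confines the contents of a kite to four triangles. We leave two questions.
(i)~Does Theorem~\ref{thm:main} hold under P.1 alone, as asked in~\cite{abmp}?
(ii)~The quadratic bound in Corollary~\ref{co:linear} comes only from the compatible triangulations. Do $O(n)$ linear steps suffice, as they do for planar drawings~\cite{alamdari}?

\end{document}
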